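\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,a4wide}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\E{\mathbb{E}}
\def\F{\mathbb{F}}
\def\N{\mathbb{N}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\VC{\mathrm{VC}}
\def\Adm{\mathrm{Adm}}
\def\Ack{\mathrm{Ack}}
\def\Hom{\mathrm{Hom}}
\def\e{\epsilon}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calP}{\mathcal{P}}
\newenvironment{proofof}[1]{\par\medskip\indent{\scshape Proof of #1}:~~}{\qed\par\medskip}

\begin{document}

\title{A higher-order arithmetic regularity lemma without irregular atoms}
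\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A stable subset of $\F_p^n$ has density close to $0$ or $1$ on every coset of some subspace of bounded index. The structure theorems for sets of bounded $\VC_2$-dimension, by contrast, allow irregular atoms, and an example of Green and Sanders shows that they must. We prove that this example is the only obstruction, in every degree and every characteristic.

More precisely, if $A\subseteq\F_p^n$ omits one explicit configuration of Green--Sanders type on an $m$-dimensional affine subspace, then $A$ has density close to $0$ or $1$ on every atom of a high-rank polynomial factor of degree less than $m$ and bounded size. For hereditary classes this condition is also necessary. In high characteristic we characterise, for each $j$, when the irregular atoms can be confined to a few atoms of degree less than $j$. We also show that, unlike in the stable case, the size of the factor has no primitive recursive bound. As consequences we obtain a localized packing lemma with no exceptional cosets, and gaps in the possible densities of such sets.
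\end{abstract}

\maketitle

\section{Introduction}

Malliaris and Shelah \cite{MS} showed that a graph without large half graphs has a regular partition with no irregular pairs. Terry and Wolf \cite{TW19} found the arithmetic counterpart, which we state with the bound due to Conant \cite{Conant}. Throughout, $p$ is a fixed prime and $G=\F_p^n$. A set $A\subseteq G$ is \emph{$\e$-homogeneous} on $V\subseteq G$ if $|A\cap V|\leq \e|V|$ or $|A\cap V|\geq(1-\e)|V|$. It is \emph{$d$-stable} if there are no $a_1,\dots,a_d,b_1,\dots,b_d$ such that $a_i+b_j\in A$ exactly when $i\leq j$.

\begin{theorem}[Stable arithmetic regularity]\label{thm:stable}
Let $0<\e<1/2$. If $A\subseteq G$ is $d$-stable, then there is a subspace $H$ of index at most $\e^{-O_{d}(1)}$ such that $A$ is $\e$-homogeneous on every coset of $H$.
\end{theorem}

If $A$ only has bounded $\VC$-dimension, Haussler's packing lemma gives the same conclusion for most cosets \cite{AFZ}. The exceptions are unavoidable. For odd $p$, the Green--Sanders example \cite{GS}
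\begin{equation}\label{eq:GS}
\{x\in\F_p^n:\text{the first non-zero coordinate of $x$ is }1\}
\end{equation}
has bounded $\VC$-dimension, and has density between $1/p$ and $1-1/p$ on every non-zero subspace.

Such exceptions run through the quadratic theory as well. A set of bounded $\VC_2$-dimension is homogeneous on most atoms of a quadratic factor \cite{TW25,ST}, and the localized packing lemmas of Terry and Wolf \cite{TW26} describe its translates on most cosets. In \cite{TW21} the same authors introduced a higher-order notion of stability, under which the irregular atoms lie inside a few linear atoms. They showed that \eqref{eq:GS} requires irregular atoms of this kind, and that for a quadratic version of \eqref{eq:GS} even this much is impossible. On the other hand, the set $\{x: x\cdot x=0\}$ is far from stable, yet it needs neither irregular atoms nor exceptional cosets \cite[Proposition 1.2]{TW26}.

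In this paper we determine exactly when irregular atoms can be avoided. To our knowledge no such criterion was known beyond degree $1$. The answer involves a single configuration.

\begin{definition}[Flags]\label{def:flag}
Given $x,v_1,\dots,v_m\in G$, let $F_i=x+v_i+\langle v_{i+1},\dots,v_m\rangle$ for $1\leq i\leq m$, and let $F_{m+1}=\{x\}$. We call $(x;v_1,\dots,v_m)$ a \emph{flag of length $m$ in $A$} if $F_i\subseteq A$ for all odd $i$ and $F_i\cap A=\emptyset$ for all even $i$.
\end{definition}

The set \eqref{eq:GS} contains a flag of length $n-1$, given by the standard basis vectors with alternating signs. A $d$-stable set contains no flag of length $2d$, as one sees by taking $a_i=x+v_{2i-1}$ and $b_j=v_{2j}$. Neither does the common zero set of any number of polynomials of degree at most $d$. Indeed, if $P$ vanishes on $F_1$, then $P(y)=P(y)-P(y+v_1)$ on $x+\langle v_2,\dots,v_m\rangle$, so the degree drops there and one can induct.

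A \emph{factor} on $G$ is a finite group $\Gamma$ of polynomials $G\to\mathbb R/\Z$ vanishing at $0$. These may be non-classical when $p$ is small (see Subsection \ref{ss:poly}). The \emph{degree} of $\Gamma$ is the largest degree of its elements, and its \emph{atoms} are their common level sets. It is \emph{$\eta$-regular} if $\|e(P)\|_{U^{\deg P}}\leq\eta$ for all non-zero $P\in\Gamma$, which is the usual condition of high rank. We say that $\Gamma$ is \emph{$\e$-perfect for $A$} if it is $(\e/|\Gamma|)$-regular and $A$ is $\e$-homogeneous on \emph{every} atom. An \emph{error function} is any $\theta:\N\to(0,1)$.

\begin{theorem}[Regularity without irregular atoms]\label{thm:main}
For every prime $p$, integer $m\geq1$ and error function $\theta$, there is $M$ with the following property.

If $A\subseteq\F_p^n$ contains no flag of length $m$, then there is a factor $\Gamma$ of degree at most $m-1$, with $|\Gamma|\leq M$, which is $\theta(|\Gamma|)$-perfect for $A$. If in addition $\VC_k(A)<d$, then $\Gamma$ may be taken to have degree at most $k$, with $M$ depending also on $k$ and $d$.
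\end{theorem}

The case $k=1$ contains the qualitative form of Theorem \ref{thm:stable}, and the case $k=2$ removes all irregular atoms from the structure theorem of \cite{TW25}. For $p=2$ the degree $m-1$ is best possible. A flag of length $m$ meets $A$ in an odd number of the $2^m$ points it spans, so it does not occur in the support of a classical polynomial of degree $m-1$. If this polynomial has high rank, then no bounded factor of smaller degree approximates its support.

The hypothesis of Theorem \ref{thm:main} is also necessary. Call a class $\calC$ of subsets of the spaces $\F_p^n$ \emph{hereditary} if it is closed under taking preimages by affine maps. For example, the sets with $\VC_k(A)<d$ form a hereditary class.

\begin{theorem}[Flags are the only obstruction]\label{thm:iff}
For a hereditary class $\calC$ the following are equivalent.
\begin{enumerate}[label=\normalfont(\roman*)]
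\item For some $m$, no member of $\calC$ contains a flag of length $m$.
\item For every error function $\theta$ there is $M$ such that each $A\in\calC$ has a $\theta(|\Gamma|)$-perfect factor $\Gamma$ with $|\Gamma|\leq M$.
\item There is $M$ such that each $A\in\calC$ has a $(3p^2)^{-1}$-perfect factor $\Gamma$ with $|\Gamma|\leq M$.
\end{enumerate}
\end{theorem}

The corresponding question for $3$-uniform hypergraphs is studied in \cite{TWtriads}. Chernikov and Towsner \cite{CT} have shown that in that setting it has no equally simple answer in terms of excluded hypergraphs.

When irregular atoms cannot be avoided, one can ask where they lie. This is decided by flags of higher degree.

\begin{definition}[Polynomial flags]\label{def:Rflag}
Let $R=(R_1,\dots,R_m):\F_p^N\to\F_p^m$ be a polynomial map, where $N\geq1$. Let
\[F_i(R)=\{t: R_1(t)=\dots=R_{i-1}(t)=0,\ R_i(t)=1\}\quad(1\leq i\leq m),\]
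and let $F_{m+1}(R)=R^{-1}(0)$. An \emph{$R$-flag in $A$} is an affine map $\phi:\F_p^N\to G$ which sends $F_i(R)$ into $A$ for odd $i$, and into $G\setminus A$ for even $i$.
\end{definition}

Definition \ref{def:flag} is the case where $R$ is the identity. We write $\Gamma_{<j}$ and $\Gamma_{\leq j}$ for the subgroups of $\Gamma$ consisting of the elements of degree less than $j$ and at most $j$.

\begin{theorem}[Location of the irregular atoms]\label{thm:levels}
Let $1\leq j\leq k<p$, and let $\calC$ be a hereditary class of bounded $\VC_k$-dimension. The following are equivalent.
\begin{enumerate}[label=\normalfont(\roman*)]
\item For some $R$ of degree at most $j$, no member of $\calC$ contains an $R$-flag.
\item For every $\e>0$ and error function $\theta$ there is $M$ with the following property. For each $A\subseteq G$ in $\calC$ there are a $\theta(|\Gamma|)$-regular factor $\Gamma$ of degree at most $k$ with $|\Gamma|\leq M$, and a union $Z$ of atoms of $\Gamma_{<j}$ with $|Z|\leq\e|G|$, such that $A$ is $\theta([\Gamma:\Gamma_{<j}])$-homogeneous on every atom of $\Gamma$ outside $Z$.
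\end{enumerate}
\end{theorem}

For $j=k=2$, statement (ii) is a form of the ``linear error'' conclusion of \cite{TW21}. It therefore fails only in the presence of the quadratic Green--Sanders pattern.

Our proofs use compactness and give no explicit value of $M$. In contrast with Theorem \ref{thm:stable}, no reasonable value exists. Let $\Ack_1(N)=2^N$, and let $\Ack_{s+1}(N)$ be the $N$-fold iterate of $\Ack_s$ applied to $1$, so that $\Ack_2$ is the tower function.

\begin{theorem}[Ackermann-type lower bound]\label{thm:lower}
For every prime $p>2$ there is $c>0$ with the following property. For all $s\geq2$ and all sufficiently small $\e$, there are $n$ and $A\subseteq\F_p^n$ with no flag of length $2s+2$, such that every $\e$-perfect factor $\Gamma$ for $A$ has $|\Gamma|\geq\Ack_s(\lfloor\e^{-c}\rfloor)$.
\end{theorem}

We give two consequences of Theorem \ref{thm:main}. The first extends the behaviour of the quadratic atom in \cite{TW26} to a large class of sets. There are no exceptional cosets, and the error is as small as we please in terms of the number of translates.

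\begin{corollary}[Localized packing without exceptional cosets]\label{cor:packing}
For all primes $p>2$, integers $d,m\geq1$ and error functions $\theta$, there is $M$ with the following property.

Suppose that $A\subseteq G$ has $\VC_2(A)<d$ and contains no flag of length $m$. Then there are $r\leq M$ and $g_1,\dots,g_r\in G$, and for each $x\in G$ a subspace $H_x$ of index at most $r$, such that every coset $C$ of $H_x$ satisfies $|((A-x)\Delta(A-g_i))\cap C|\leq\theta(r)|C|$ for some $i\in[r]$.
\end{corollary}

The second was proved by Lovett \cite{Lovett} for the zero set of a polynomial of bounded degree. It shows, for instance, that a subset of $\F_2^n$ of density close to $1/3$ must contain long flags.

\begin{corollary}[Gaps in the density]\label{cor:gaps}
Suppose that $\alpha\in[0,1]$ is not of the form $a/p^b$ with $a,b\in\Z$. For every $m$ there is $\eta>0$ such that each $A\subseteq\F_p^n$ of density within $\eta$ of $\alpha$ contains a flag of length $m$.
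\end{corollary}

Theorem \ref{thm:stable} was extended to all finite groups by Conant, Pillay and Terry \cite{CPT}. We expect an extension of Theorem \ref{thm:main} too, the simplest case of which is the following.

\begin{conjecture}
Let $m\geq1$ and $\e>0$, let $N$ be a sufficiently large prime, and let $A\subseteq\Z/N\Z$ have density in $[\e,1-\e]$. Then there are $x,v_1,\dots,v_m$ such that, for all $I\subseteq[m]$, we have $x+\sum_{i\in I}v_i\in A$ if and only if $\min(I\cup\{m+1\})$ is odd.
\end{conjecture}

To prove Theorem \ref{thm:main} we pass to a limit, as in the treatments of stable regularity in \cite{MP,CPT}. The limit of $1_A$ is a function on a profinite group whose coordinates are polynomials. If this function is not locally constant, then there is a nested sequence of atoms each of which contains nearly pure atoms of both colours. Equidistribution of polynomials on affine subspaces turns such a sequence into a flag.

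The paper is organised as follows. Section \ref{sec:prelim} collects the tools we use from higher-order Fourier analysis. Section \ref{sec:suff} gives a sufficient condition for a set to contain a flag. In Section \ref{sec:main} we prove Theorem \ref{thm:main} and the positive halves of Theorems \ref{thm:iff} and \ref{thm:levels}. Section \ref{sec:nec} contains the converses and Theorem \ref{thm:lower}, and Section \ref{sec:cor} the two corollaries. The appendix proves the regularisation and equidistribution lemmas in the form that we need.

\section{Preliminaries}\label{sec:prelim}

We cover polynomials in Subsection \ref{ss:poly}, limit objects in Subsection \ref{ss:limit}, and $\VC_k$-dimension in Subsection \ref{ss:vc}.

\subsection{Polynomials and flats}\label{ss:poly}

Let $\T=\mathbb R/\Z$ and $e(\alpha)=\exp(2\pi i\alpha)$. For $P:G\to\T$ write $D_hP(x)=P(x+h)-P(x)$. We call $P$ a \emph{polynomial of degree at most $d$} if $D_{h_1}\cdots D_{h_{d+1}}P=0$ for all $h_1,\dots,h_{d+1}$. Let $|\cdot|:\F_p\to\{0,\dots,p-1\}$ be the standard lift. We identify a classical polynomial $R:G\to\F_p$ with $|R|/p$.

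Recall that the Gowers norms $\|f\|_{U^d}$ increase with $d$, that $\|f\|_{U^1}=|\E f|$, and that $\|f\|_{U^d}$ is unchanged on multiplying $f$ by $e(P)$ with $\deg P<d$. The following is in \cite[Section 1]{TZ}.

\begin{fact}[Depth]\label{fact:depth}
If $P$ has degree $d$, then $pP$ has degree at most $\max(d-p+1,0)$. Hence, if $P\neq0$ and $P(0)=0$, then $P$ has order $p^{h+1}$ for some $h\geq0$ with $1+h(p-1)\leq d$. The function $t\mapsto|t|/p^{h+1}$ on $\F_p$ has degree $1+h(p-1)$.
\end{fact}

We use three results of Tao and Ziegler \cite{TZ}: the inverse theorem, its special form for polynomials, and the exact root theorem.

\begin{theorem}[Tao--Ziegler]\label{thm:TZ}
For all $d,r\geq1$ and $\delta>0$ there are $c>0$ and $r'$, independent of $n$, such that the following hold.
\begin{enumerate}
\item If $|f|\leq1$ and $\|f\|_{U^{d+1}}\geq\delta$, then $|\E f\,e(P)|\geq c$ for some $P$ of degree at most $d$.
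\item If $\deg P\leq d$ and $\|e(P)\|_{U^d}\geq\delta$, then $P$ is a function of $r'$ polynomials of degree less than $d$.
\item If $\deg P\leq d$ and $P$ is a function of $r$ polynomials of degree less than $d$, then $P=pQ$, where $\deg Q\leq d+p-1$ and $Q$ is a function of $r'$ polynomials of degree less than $d+p-1$.
\end{enumerate}
\end{theorem}

An \emph{$N$-flat} is an affine map $\phi:\F_p^N\to G$, not necessarily injective. Part (1) below is the generalised von Neumann inequality (see \cite{GW}). Part (2) follows by averaging from the theorem of Furstenberg and Katznelson \cite{FK} that dense subsets of $\F_p^n$ contain affine subspaces of any fixed dimension once $n$ is large.

\begin{fact}[Counting flats]\label{fact:flats}
Let $\phi$ be a uniformly random $N$-flat.
\begin{enumerate}
\item If $f_t:G\to[-1,1]$ for $t\in\F_p^N$, then $|\E\prod_tf_t(\phi(t))|\leq\min_t\|f_t\|_{U^{p^N+1}}$.
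\item If $W\subseteq G$ has density at least $\eta>0$, then $\phi(\F_p^N)\subseteq W$ with probability at least some $c(p,N,\eta)>0$.
\end{enumerate}
\end{fact}

\subsection{Limit factors}\label{ss:limit}

Fix a non-principal ultrafilter on $\N$ and a sequence of spaces $G_\nu=\F_p^{n_\nu}$. Limits in $\nu$ are taken along the ultrafilter, and ``almost all $\nu$'' refers to a member of it. A \emph{limit set} $A$ is a sequence of sets $A_\nu\subseteq G_\nu$, and its measure is $\mu(A)=\lim|A_\nu|/|G_\nu|$. A \emph{limit polynomial} is a sequence of polynomials $P_\nu$ of bounded degree with $P_\nu(0)=0$. Two sequences are identified if they agree for almost all $\nu$. Degrees, averages and Gowers norms of limit objects are the corresponding limits.

Let $\calP_d$ be the group of limit polynomials of degree at most $d$. For $d\geq1$, let $\calL_d$ be the subgroup of those which are functions of finitely many elements of $\calP_{d-1}$. Thus $\calP_{d-1}\subseteq\calL_d\subseteq\calP_d$. For $P\in\calP_d$ we have
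\begin{equation}\label{eq:rank}
P\notin\calL_d\quad\text{if and only if}\quad\|e(P)\|_{U^d}=0.
\end{equation}
One direction is Theorem \ref{thm:TZ}(2). For the other, if $P\in\calL_d$ then $e(P)$ is a finite linear combination of phases of lower degree, and so correlates with one of them.

\begin{definition}[Limit factors]
A \emph{limit factor} is a finite group $\Gamma$ of limit polynomials. It is \emph{regular} if no non-zero $P\in\Gamma$ lies in $\calL_{\deg P}$.
\end{definition}

Subgroups of regular limit factors are regular. By Fact \ref{fact:depth}, finitely many limit polynomials generate a limit factor. A sequence of factors of bounded size and degree also defines one. Conversely, for almost all $\nu$ the polynomials $P_\nu$ with $P\in\Gamma$ form a factor $\Gamma_\nu$ isomorphic to $\Gamma$. If $\Gamma$ is regular and $\eta>0$, then $\Gamma_\nu$ is $\eta$-regular for almost all $\nu$, by \eqref{eq:rank}.

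Let $X_\Gamma=\Hom(\Gamma,\T)$. For $x\in G_\nu$, let $b(x)\in X_\Gamma$ be the character $P\mapsto P_\nu(x)$. We identify each $u\in X_\Gamma$ with the atom $b^{-1}(u)$. A map $\psi:\F_p^N\to X_\Gamma$ is \emph{admissible} if $t\mapsto\psi(t)(P)$ has degree at most $\deg P$ for every $P\in\Gamma$. The admissible maps form a group $\Adm_N$, which contains $b\circ\phi$ for every $N$-flat $\phi$.

The next two lemmas are coordinate-free versions of results in \cite{TZ} and \cite{BFHHL}. We prove them in Appendix \ref{app}.

\begin{lemma}[Regularisation]\label{lem:reg}
Let $\Gamma$ be a regular limit factor and let $P\in\calP_d$. There is a regular limit factor $\Gamma'$ with $\Gamma\subseteq\Gamma'\subseteq\Gamma+\calP_d$ such that $P$ is constant on the atoms of $\Gamma'$.
\end{lemma}

\begin{lemma}[Equidistribution on flats]\label{lem:equi}
Let $\Gamma$ be a regular limit factor, let $\psi\in\Adm_N$, and let $\phi$ be a uniformly random $N$-flat in $G_\nu$.
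\begin{enumerate}
\item The probability that $b\circ\phi=\psi$ tends to $1/|\Adm_N|$. In particular, every atom has measure $1/|\Gamma|$.
\item For each $t\in\F_p^N$ and each limit set $B$, the probability that $\phi(t)\in B$, conditional on $b\circ\phi=\psi$, tends to the density of $B$ on the atom $\psi(t)$.
\end{enumerate}
\end{lemma}

\subsection{$\VC_k$-dimension}\label{ss:vc}

\begin{definition}[$\VC_k$-dimension]
We write $\VC_k(A)\geq d$ if there are elements $a_{s,i}\in G$ for $s\in[k]$ and $i\in[d]$, and $c_T\in G$ for $T\subseteq[d]^k$, such that $c_T+a_{1,i_1}+\dots+a_{k,i_k}\in A$ if and only if $(i_1,\dots,i_k)\in T$. Otherwise we write $\VC_k(A)<d$.
\end{definition}

For a single polynomial $S:\F_p^N\to\F_p$, an $S$-flag sends $S^{-1}(1)$ into $A$ and $S^{-1}(0)$ outside $A$. Both hypotheses of Theorem \ref{thm:main} exclude a flag of this kind.

\begin{lemma}[Reduction to a single polynomial]\label{lem:single}\leavevmode
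\begin{enumerate}
\item For each $m$ there is $S$ of degree at most $m$ such that a set with no flag of length $m$ has no $S$-flag.
\item For all $k,d$ there is $S$ of degree $k+1$ such that a set with $\VC_k(A)<d$ has no $S$-flag.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), put $t_{m+1}=1$ and let $S(t_1,\dots,t_m)$ be the sum of $t_i\prod_{l<i}(1-t_l)$ over odd $i\leq m+1$. On $F_i(\mathrm{id})$ this equals $1$ for odd $i$ and $0$ for even $i$.

For (2), take variables $t_T$ and $t_{s,i}$, with corresponding basis vectors $e_T$ and $e_{s,i}$. Let $S=\sum_T\sum_{(i_1,\dots,i_k)\in T}t_T\,t_{1,i_1}\cdots t_{k,i_k}$. If $\phi$ is an $S$-flag, then $c_T=\phi(e_T)$ and $a_{s,i}=\phi(e_{s,i})-\phi(0)$ show that $\VC_k(A)\geq d$.
\end{proof}

\section{A sufficient condition for containing a flag}\label{sec:suff}

In this section $A$ is a limit set. We show that a nested sequence of nearly pure atoms of alternating colours produces a flag. Put $c_i=1$ for odd $i$ and $c_i=0$ for even $i$.

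\begin{lemma}[Nested atoms give a flag]\label{lem:flag}
Let $R:\F_p^N\to\F_p^m$ have degree at most $j$. Let $\Gamma_0\subseteq\Gamma_1\subseteq\dots\subseteq\Gamma_{m+1}=\Gamma$ be regular limit factors with $\Gamma_{<j}\subseteq\Gamma_0$, and suppose that $j=1$ or $p\Gamma\subseteq\Gamma_0$. For $1\leq i\leq m+1$, let $U_i$ be an atom of $\Gamma_i$ such that
\begin{enumerate}[label=\normalfont(\roman*)]
\item $U_i$ and $U_{m+1}$ lie in the same atom of $\Gamma_{i-1}$;
\item the density of $A$ on $U_i$ is within $p^{-N}/2$ of $c_i$.
\end{enumerate}
Then $A_\nu$ contains an $R$-flag for almost all $\nu$.
\end{lemma}

\begin{proof}
Let $\xi=U_{m+1}\in X_\Gamma$. For $i\leq m$, choose $u_i\in X_\Gamma$ independently and uniformly among the characters which restrict to $U_i$ on $\Gamma_i$. By (i), $\Delta_i=u_i-\xi$ vanishes on $\Gamma_{i-1}$. Define
\[\psi(t)=\xi+\sum_{i=1}^m|R_i(t)|\,\Delta_i.\]

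We check that $\psi$ is admissible. Let $P\in\Gamma$. If $P\in\Gamma_0$, then $\psi(t)(P)$ is constant. Otherwise $\deg P\geq j$. If $p\Gamma\subseteq\Gamma_0$, then $p\Delta_i(P)=0$, so $|R_i|\Delta_i(P)$ is a classical polynomial of degree at most $j$. If $j=1$, let $p^{h+1}$ be the order of $P$. Then $|R_i|\Delta_i(P)$ is an integer multiple of $|R_i|/p^{h+1}$, which has degree at most $1+h(p-1)\leq\deg P$ by Fact \ref{fact:depth}.

For $t\in F_i(R)$ with $i\leq m$ we have
\[\psi(t)=u_i+\sum_{l>i}|R_l(t)|\,\Delta_l.\]
The sum vanishes on $\Gamma_i$ and is independent of $u_i$. Hence $\psi(t)$ is uniformly distributed among the atoms of $\Gamma$ inside $U_i$. The same holds for $i=m+1$, when $\psi(t)=\xi$.

Now choose $\phi$ uniformly among the $N$-flats with $b\circ\phi=\psi$. Lemma \ref{lem:equi} shows that such flats exist for almost all $\nu$. It also shows that, for $t\in F_i(R)$, the probability that $\phi(t)\in A$ tends to the density of $A$ on $U_i$. By (ii) and a union bound over $t$, the probability that $\phi$ is not an $R$-flag has limit at most $1/2$.
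\end{proof}

Say that $A$ is \emph{approximable in degree $k$} if for every $\delta>0$ there is a union $Y$ of atoms of a limit factor of degree at most $k$ with $\mu(A\Delta Y)\leq\delta$. By Lemma \ref{lem:reg}, the factor can be taken to be regular, and to contain any given regular limit factor of degree at most $k$.

\begin{proposition}[Omitting a flag bounds the degree]\label{prop:degree}
Let $k\geq0$, and let $S:\F_p^N\to\F_p$ have degree at most $k+1$. If no $A_\nu$ contains an $S$-flag, then $A$ is approximable in degree $k$.
\end{proposition}

\begin{proof}
We first show that $A$ is approximable in degree $p^N$. Let $0<\eta<1/2$, let $c=c(p,N,\eta)$ be as in Fact \ref{fact:flats}, and let $\tau=c\,\eta^{p^N}p^{-N}/2$. By Theorem \ref{thm:TZ}(1) and the usual energy increment, there is a factor on $G_\nu$ of degree at most $p^N$, of size bounded independently of $\nu$, such that the conditional expectation $f$ of $1_{A_\nu}$ on its atoms satisfies $\|1_{A_\nu}-f\|_{U^{p^N+1}}\leq\tau$.

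Suppose that $W=\{\eta\leq f\leq1-\eta\}$ has density at least $\eta$. Replacing $1_{A_\nu}$ by $f$ one point at a time and using Fact \ref{fact:flats}, we find that the proportion of $N$-flats which are $S$-flags is at least
\[\E_\phi\prod_{S(t)=1}f(\phi(t))\prod_{S(t)=0}\bigl(1-f(\phi(t))\bigr)-p^N\tau\geq c\,\eta^{p^N}-p^N\tau>0.\]
This is a contradiction. So $W$ has density less than $\eta$, and $A_\nu$ differs from $\{f>1/2\}$ on a set of density at most $2\eta$.

It remains to show that if $A$ is approximable in some degree $j\geq k+1$, then it is approximable in degree $j-1$. Let $\Gamma$ be a regular limit factor of degree at most $j$ which approximates $A$ to within $\delta$. Call an atom of $\Gamma$ \emph{pure} if the density of $A$ on it is within $p^{-N}/2$ of $0$ or $1$. The other atoms have total measure at most $2p^N\delta$.

By Fact \ref{fact:depth}, $p\Gamma\subseteq\Gamma_{<j}$. So Lemma \ref{lem:flag}, with $m=1$, $\Gamma_0=\Gamma_{<j}$ and $\Gamma_1=\Gamma_2=\Gamma$, shows that no atom of $\Gamma_{<j}$ contains pure atoms of both colours. Hence $A$ is within $(2p^N+1)\delta$ of a union of atoms of $\Gamma_{<j}$.
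\end{proof}

\section{Removing the irregular atoms}\label{sec:main}

All of our positive results follow from the next statement.

\begin{theorem}[Omitting two flags]\label{thm:tech}
Let $j\geq1$ and $k\geq0$, with $j=1$ or $k<p$. Let $R:\F_p^N\to\F_p^m$ have degree at most $j$, and let $S$ be a single polynomial of degree at most $k+1$. For every $\e>0$ and error function $\theta$ there is $M$ with the following property.

If $A\subseteq G$ contains no $R$-flag and no $S$-flag, then there are a $\theta(|\Gamma|)$-regular factor $\Gamma$ of degree at most $k$ with $|\Gamma|\leq M$, and a union $Z$ of atoms of $\Gamma_{<j}$ with $|Z|\leq\e|G|$, such that $A$ is $\theta([\Gamma:\Gamma_{<j}])$-homogeneous on every atom of $\Gamma$ outside $Z$.
\end{theorem}

\begin{proof}
Suppose not. For each $\nu$, choose $A_\nu\subseteq G_\nu$ containing neither flag, for which the conclusion fails with $M=\nu$. Let $A$ be the resulting limit set. By Proposition \ref{prop:degree}, there are regular limit factors $0=\Gamma^0\subseteq\Gamma^1\subseteq\cdots$ of degree at most $k$ such that, for $s\geq 1$, $A$ is within $1/s$ of a union of atoms of $\Gamma^s$.

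Let $\Lambda=\bigcup_s\Gamma^s$ and let $X=\Hom(\Lambda,\T)$, a compact metrisable group. An atom of a finite subgroup of $\Lambda$ corresponds to an open coset in $X$. By Lemma \ref{lem:equi}(1), the Haar measure of this coset equals the measure of the atom. The densities of $A$ on the atoms of $\Gamma^s$ therefore form a bounded martingale on $X$. By the choice of the $\Gamma^s$, its limit is a measurable function $f:X\to\{0,1\}$. The density of $A$ on any atom is the mean of $f$ on the corresponding coset.

Let $K_s\leqslant X$ be the annihilator of $\Gamma^s+\Lambda_{<j}$, and let $K=K_0$. The $K_s$ are open subgroups of $K$ which decrease to $\{0\}$. For $s'\geq s$ put
\[\Gamma^{s,s'}=\Gamma^s+\Gamma^{s'}_{<j}.\]
This is a regular limit factor, and its elements of degree less than $j$ form the group $\Gamma^{s'}_{<j}$. For $u\in X$, let $f_{s,s'}(u)$ be the density of $A$ on the atom of $\Gamma^{s,s'}$ determined by $u$. Let $f_s(u)$ be the mean of $f$ on $u+K_s$.

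By martingale convergence, $f_{s,s'}\to f_s$ almost everywhere as $s'\to\infty$. These functions are constant on cosets of $K_s$, which has finite index in $K$. So almost every coset $z$ of $K$ is \emph{typical}, meaning that for every $s$ the convergence holds at every point of $z$.

\begin{claim}\label{cl:const}
For every typical $z$ there is $s$ such that $f_s$ takes only the values $0$ and $1$ on $z$.
\end{claim}

\begin{proof}
Call a coset $V\subseteq z$ of $K_s$ \emph{wild} if there is no $s'\geq s$ such that $f_{s'}$ takes only the values $0$ and $1$ on $V$. A wild coset $V$ has two properties. First, for every $s'\geq s$, one of the finitely many cosets of $K_{s'}$ in $V$ is wild. Second, $f$ takes both values on subsets of $V$ of positive relative measure. So by martingale convergence on $V$, for each $c\in\{0,1\}$ and all large $s'$ there is a coset of $K_{s'}$ in $V$ on which $|f_{s'}-c|<p^{-N}/2$.

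Suppose that $V_0=z$ is wild, and put $s_0=0$. For $i=1,\dots,m+1$ in turn, choose $s_i>s_{i-1}$ and cosets $U_i,V_i\subseteq V_{i-1}$ of $K_{s_i}$, such that $V_i$ is wild and $|f_{s_i}-c_i|<p^{-N}/2$ on $U_i$. As $z$ is typical, there is $s'\geq s_{m+1}$ such that $|f_{s_i,s'}-c_i|<p^{-N}/2$ on $U_i$ for every $i$.

Let $\Gamma_i=\Gamma^{s_i,s'}$. Each $U_i$ determines an atom of $\Gamma_i$. These atoms satisfy condition (ii) of Lemma \ref{lem:flag}. They satisfy (i) because $U_i$ and $U_{m+1}$ both lie in $V_{i-1}$. Finally, either $j=1$, or $k<p$ and then $p\Gamma_{m+1}=0$. So almost every $A_\nu$ contains an $R$-flag, a contradiction.
\end{proof}

If $f_s$ takes only the values $0$ and $1$ on $z$, then so does every later $f_{s'}$. By Claim \ref{cl:const}, we can thus fix $s$ such that this holds for a set of typical $z$ of measure greater than $1-\e$. Let $q=[\Gamma^s:\Gamma^s_{<j}]$. Each $z$ consists of finitely many cosets of $K_s$. So for some $s'\geq s$, the set of $z$ on which $f_{s,s'}$ is everywhere within $\theta(q)/2$ of $\{0,1\}$ has measure greater than $1-\e$.

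Put $\Gamma=\Gamma^{s,s'}$, and note that $[\Gamma:\Gamma_{<j}]=q$. Each $z$ lies in one atom of $\Gamma_{<j}$. Since characters extend from subgroups, $z$ meets every atom of $\Gamma$ inside that atom. Hence, outside a union of atoms of $\Gamma_{<j}$ of measure less than $\e$, the density of $A$ on every atom of $\Gamma$ is within $\theta(q)/2$ of $\{0,1\}$. As $\Gamma$ is regular, $\Gamma_\nu$ satisfies the conclusion of the theorem for $A_\nu$, with $M=|\Gamma|$, for almost all $\nu$. This contradicts the choice of the $A_\nu$.
\end{proof}

\begin{proofof}{Theorem \ref{thm:main}}
Apply Theorem \ref{thm:tech} with $j=1$, $\e=1/2$ and the error function $s\mapsto\theta(s)/s$. Take $R$ to be the identity on $\F_p^m$. Take $S$ from Lemma \ref{lem:single}(1) for the first assertion, with $k=m-1$, and from Lemma \ref{lem:single}(2) for the second. As $\Gamma_{<1}=0$, its only atom is $G$, and so $Z=\emptyset$.
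\end{proofof}

This proves that (i) implies (ii) in Theorem \ref{thm:iff}, and (ii) trivially implies (iii). That (i) implies (ii) in Theorem \ref{thm:levels} follows from Theorem \ref{thm:tech} and Lemma \ref{lem:single}(2).

\section{Necessity and lower bounds}\label{sec:nec}

We begin by showing that the non-linear part of a regular factor cannot detect cosets.

\begin{lemma}[Cosets meet atoms evenly]\label{lem:coset}
Let $0<\e<1$, let $\Gamma$ be an $(\e/|\Gamma|)$-regular factor on $G$, and let $x\in G$. Let $V$ and $D$ be the atoms of $\Gamma$ and $\Gamma_{\leq1}$ containing $x$. If $W$ is a coset of a subspace and $|W\cap D|\geq3\e|D|$, then $|W\cap V|>\e|V|$.
\end{lemma}

\begin{proof}
We have $1_V=\E_{P\in\Gamma}\,e(P-P(x))$. Since $1_W$ is an average of linear phases, $|\E\,1_We(P)|\leq\|e(P)\|_{U^2}\leq\e/|\Gamma|$ whenever $\deg P\geq2$. Also $|D|=|G|/|\Gamma_{\leq1}|$. Therefore
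\[\left|\frac{|W\cap V|}{|G|}-\frac{|W\cap D|}{|\Gamma||D|}\right|\leq\frac{\e}{|\Gamma|}.\]
Applying this to $W$ and to $G$ gives $|W\cap V|/|V|\geq2\e/(1+\e)>\e$.
\end{proof}

\begin{proofof}{Theorem \ref{thm:iff}}
It remains to show that (iii) implies (i). Suppose that some member of $\calC$ contains a flag of length $m$. Taking a preimage, we obtain $A\subseteq\F_p^m$ in $\calC$ for which $(0;e_1,\dots,e_m)$ is a flag. Let $\Gamma$ be $\e$-perfect for $A$, where $3\e=p^{-2}$. We show that $|\Gamma|\geq p^{m-1}$, so that $m$ is bounded in terms of $M$.

Otherwise, the common kernel $H$ of $\Gamma_{\leq1}$ has codimension at most $m-2$. Let $i$ be the first coordinate which does not vanish on $H$, so that $i\leq m-1$. Let $D=e_{i+1}+H$. The first $i-1$ coordinates vanish on $D$. Hence $|F_i\cap D|=|D|/p$, and $|F_{i+1}\cap D|\geq|D|/p^2$ because $e_{i+1}\in F_{i+1}$. One of $F_i$ and $F_{i+1}$ lies in $A$ and the other lies outside it. By Lemma \ref{lem:coset}, $A$ is not $\e$-homogeneous on the atom containing $e_{i+1}$, a contradiction.
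\end{proofof}

\begin{proofof}{Theorem \ref{thm:levels}}
It remains to show that (ii) implies (i). Let $M$ be given by (ii) for $\e=1/2$ and $\theta(s)=p^{-2s-6}/s$, and suppose that (i) fails. Let $m=2M+2$. On $G_\nu=\F_p^{m\nu j}$ consider the polynomials
\[R_i=\sum_{a=1}^\nu t_{i,a,1}\cdots t_{i,a,j}\qquad(1\leq i\leq m).\]
As $\calC$ is hereditary, it contains a set $A_\nu\subseteq G_\nu$ which contains $F_i(R)$ for odd $i$ and is disjoint from $F_i(R)$ for even $i$. The factors given by (ii) define a limit factor $\Gamma$. Put $\eta=\theta(|\Gamma|)$ and $q=[\Gamma:\Gamma_{<j}]$. Every non-zero $P\in\Gamma$ has $\|e(P)\|_{U^{\deg P}}\leq\eta$. Hence the atoms of $\Gamma$ and of $\Gamma_{<j}$ have measure within $\eta$ of $1/|\Gamma|$ and $q/|\Gamma|$ respectively. Fix an atom $D$ of $\Gamma_{<j}$ which lies outside $Z$ for almost all $\nu$.

Let $m'=2q+2\leq m$, and write $\lambda\cdot R=\sum_{i\leq m'}\lambda_iR_i$ for $\lambda\in\F_p^{m'}$. If $\lambda\neq0$, then $\lambda\cdot R$ is a sum of at least $\nu$ monomials of degree $j$ in disjoint variables. So $\|e(\lambda\cdot R)\|_{U^j}=0$ in the limit, and $\lambda\cdot R\notin\calL_j$ by \eqref{eq:rank}. Since $\Gamma_{<j}\subseteq\calL_j$, at most $q$ vectors $\lambda$ satisfy $\lambda\cdot R\in\Gamma_{\leq j}+\calL_j$. Call $i\in[m']$ \emph{free} if it is not the last non-zero position of any such $\lambda$. There are free indices of both parities.

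Let $i$ be free, let $\lambda$ have last non-zero position $i$, and let $P\in\Gamma$. Then $|\E\,e(P+\lambda\cdot R)|\leq\eta$. Indeed, this mean vanishes by \eqref{eq:rank} if $\deg P\leq j$, and is at most $\|e(P)\|_{U^{\deg P}}$ otherwise. Expanding indicator functions into characters, we obtain for every atom $V$ of $\Gamma$
\begin{equation}\label{eq:free}
\mu(V\cap F_i(R))\geq\frac1p\,\mu(V\cap\{R_1=\dots=R_{i-1}=0\})-\eta.
\end{equation}

A similar expansion, in which only $P\in\Gamma_{<j}$ occur, shows that $D\cap\{R_1=\dots=R_{m'}=0\}$ has measure $p^{-m'}\mu(D)$. So one of the $q$ atoms $V\subseteq D$ meets $\{R_1=\dots=R_{m'}=0\}$ in measure at least $p^{-m'}/(2|\Gamma|)$. We have $\mu(V)\leq2/|\Gamma|$ and $\eta\leq p^{-2q-6}/|\Gamma|$. Thus \eqref{eq:free} gives
\[\frac{\mu(V\cap F_i(R))}{\mu(V)}\geq\frac{3}{16}\,p^{-2q-3}>\theta(q)\]
for every free $i$. Taking one free index of each parity, we see that $A_\nu$ is not $\theta(q)$-homogeneous on $V$ for almost all $\nu$, a contradiction.
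\end{proofof}

We turn to Theorem \ref{thm:lower}. Once a perfect factor contains certain coordinates, it must make $A$ homogeneous on each of the fibres they define. Each fibre can then force further coordinates into the factor, and these can be used in the next fibre.

\begin{proofof}{Theorem \ref{thm:lower}}
Given a finite set $I$ of coordinates and $s\geq1$, we define a set $E_s(I)$ and a set $J_s(I)$ of new coordinates. Every coordinate that is introduced is fresh, and $n$ is the total number used.

For $s=1$, take a coordinate $i_a$ for each $a\in\{0,1\}^I$. Let $J_1(I)$ consist of these, and let
\[E_1(I)=\bigcup_{a\in\{0,1\}^I}\{x:x_I=a,\ x_{i_a}=1\}.\]
To pass from $s$ to $s+1$, list $\{0,1\}^I$ as $a_0,\dots,a_L$, where $L=2^{|I|}-1$. Take a coordinate $i$, and put $E^0=\{x:x_i=1\}$ and $I_0=\{i\}$. For $1\leq l\leq L$ put $E^l=E_s(I_{l-1})$ and $I_l=J_s(I_{l-1})$. Define
\[E_{s+1}(I)=\bigcup_{l=0}^L\{x\in E^l:x_I=a_l\}\quad\text{and}\quad J_{s+1}(I)=I_L.\]
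By induction $|J_s(I)|\geq\Ack_s(|I|)$ for all $s$, and $|J_s(I)|\geq\Ack_s(2^{|I|}-1)$ for $s\geq2$.

We check that $E_s(I)$ has no flag of length $2s+2$. Let $(x;v_1,\dots,v_m)$ be a flag in it. Each coordinate in $I$ takes only the values $0$ and $1$ on the affine space $F_1$. As $p>2$, it is constant there, and so vanishes on $v_2,\dots,v_m$. Thus $(x;v_3,\dots,v_m)$ is a flag of length $m-2$ inside a single fibre of $x_I$. On that fibre, $E_s(I)$ is empty, or agrees with a hyperplane, or agrees with a set $E_{s-1}(I')$. A hyperplane has no flag of length $2$ or more, so the assertion follows by induction.

Let $N$ be the largest integer with $p^{-N-1}\geq3\e$. Let $A=E_s(I)$ with $|I|=N$, and let $\Gamma$ be $\e$-perfect for $A$. Call a coordinate $i$ \emph{known} if $|x_i|/p\in\Gamma$. A coordinate which is not known is equidistributed on every atom of $\Gamma_{\leq1}$.

All coordinates in $I$ are known. Indeed, $A$ contains the coset $W=\{x_I=a_0,\ x_i=1\}$, of codimension $N+1$. By Lemma \ref{lem:coset}, $A$ has density greater than $\e$ on any atom which meets $W$. If some $l\in I$ were not known, then by Lemma \ref{lem:coset} the coset $\{x_l=2\}$, which is disjoint from $A$, would also have density greater than $\e$ on this atom.

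In the same way, Lemma \ref{lem:coset} gives the following.
\begin{itemize}
\item[$(*)$] Suppose that $T$ consists of known coordinates, that $i\notin T$, and that $A$ agrees with $\{x_i=1\}$ on some fibre of $x_T$. Then $i$ is known.
\end{itemize}

We claim that if $T$ and $I'$ consist of known coordinates, $E_{s'}(I')$ does not involve $T$, and $A$ agrees with $E_{s'}(I')$ on some fibre of $x_T$, then $J_{s'}(I')$ consists of known coordinates. For $s'=1$, apply $(*)$ to $T\cup I'$ and each $i_a$. For larger $s'$, $(*)$ shows that $I_0$ is known. The induction hypothesis, with $T\cup I'$ in place of $T$, then shows in turn that $I_1,\dots,I_L$ are known.

Taking $T=\emptyset$ and $I'=I$, we conclude that $|\Gamma|\geq|J_s(I)|\geq\Ack_s(2^N-1)$. Finally, $2^N-1\geq\e^{-c}$ for $c=1/(2\log_2p)$ and $\e$ small.
\end{proofof}

\section{Localized packing and gaps in the density}\label{sec:cor}

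For Corollary \ref{cor:packing} we use the exact packing of unions of quadratic atoms established in the proof of \cite[Theorem 1.4]{TW26}.

\begin{fact}[Exact packing for unions of atoms]\label{fact:pack}
Let $p>2$. Let $Y$ be a union of level sets of $\ell$ linear forms and $q$ quadratic forms, where every non-trivial combination of the quadratic forms has rank at least $4\ell+4q+1$. Then there is a set of at most $p^{\ell+5q+1}$ elements $g$, and for each $x$ a subspace $H_x$ of codimension at most $5q^2+2q$, such that on each coset of $H_x$ the set $Y-x$ coincides with one of the sets $Y-g$.
\end{fact}

\begin{proofof}{Corollary \ref{cor:packing}}
Apply Theorem \ref{thm:main} with $k=2$ and an error function $\theta'$ to be chosen. This gives a factor $\Gamma$ of degree at most $2$, and a union $Y$ of its atoms with $|A\Delta Y|\leq\theta'(|\Gamma|)|G|$. As $p>2$, the polynomials in $\Gamma$ are classical. Extend a basis of $\Gamma_{\leq1}$ to a basis of $\Gamma$, and split the new elements into their linear and quadratic parts. Then $Y$ is a union of level sets of $\ell$ linear and $q$ quadratic forms, with $\ell,q\leq\log_p|\Gamma|$.

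A quadratic polynomial $P$ of rank $\rho$ has $\|e(P)\|_{U^2}=p^{-\rho/4}$. So Fact \ref{fact:pack} applies if $\theta'$ decays fast enough. Let $r=r(|\Gamma|)$ bound both the number of translates and the index of the subspaces $H_x$. Repeating translates if necessary, we may assume that there are exactly $r$ of them. If $Y-x$ and $Y-g$ coincide on a coset $C$ of $H_x$, then
\[|((A-x)\Delta(A-g))\cap C|\leq2|A\Delta Y|\leq2r\,\theta'(|\Gamma|)\,|C|.\]
It thus suffices to require also that $\theta'(s)\leq\theta(r(s))/(2r(s))$ for all $s$.
\end{proofof}

The hypothesis on flags cannot be dropped from Corollary \ref{cor:packing}. Let $A$ be the set \eqref{eq:GS}, with $n$ large, and let $g_1,\dots,g_r$ be given. Put $s=\lfloor\log_pr\rfloor+1$, and choose $x$ which differs from each $g_i$ in one of the first $s$ coordinates. Let $H'$ be the subspace of $H_x$ on which these coordinates vanish. Each $A-g_i$ either contains $H'-x$ or is disjoint from it, whereas $A-x$ has density between $1/p$ and $1-1/p$ there. So on the coset $C=H_x-x$ the error is at least $|C|/(p^2r)$ for every $i$.

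\begin{proofof}{Corollary \ref{cor:gaps}}
For $s$ a power of $p$, let $\delta(s)>0$ be the distance from $\alpha$ to $s^{-1}\Z$. Apply Theorem \ref{thm:main} with $\theta(s)=\delta(s)/4$ for such $s$, obtaining $M$. Suppose that $A$ has no flag of length $m$, let $\Gamma$ be the resulting factor, and put $s=|\Gamma|$. By regularity, each of the $s$ atoms has density within $\theta(s)/s$ of $1/s$. Since $A$ is $\theta(s)$-homogeneous on each of them, the density of $A$ is within $2\theta(s)$ of $s^{-1}\Z$. It is therefore at distance at least $\delta(s)/2$ from $\alpha$. We may take $\eta$ to be the minimum of $\delta(s)/3$ over the powers $s\leq M$ of $p$.
\end{proofof}

\appendix

\section{Proofs of Lemmas \ref{lem:reg} and \ref{lem:equi}}\label{app}

\begin{proofof}{Lemma \ref{lem:reg}}
We use induction on $d$, and prove in addition that $P\in\Gamma'_{\leq d}+\calL_d$ when $d\geq1$. The case $d=0$ is trivial.

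We first arrange that $pP'\in\Gamma$ for some $P'\in P+\calL_d$. Let $d'=d-p+1$. If $d'\leq0$, then $pP=0$ and we take $P'=P$. Otherwise $pP\in\calP_{d'}$, and by induction we may enlarge $\Gamma$ so that $pP\in\Gamma+L$ for some $L\in\calL_{d'}$. By Theorem \ref{thm:TZ}(3), $L=pL'$ for some $L'\in\calL_d$. We take $P'=P-L'$.

If $P'\notin\Gamma_{\leq d}+\calL_d$, we claim that $\Gamma+\langle P'\rangle$ is regular. Its new elements have the form $Q'=aP'+Q$, with $1\leq a<p$ and $Q\in\Gamma$. If $\deg Q>d$, then $Q'$ has the same degree as $Q$ and agrees with it modulo $\calL_{\deg Q}$, so $Q'\notin\calL_{\deg Q'}$. If $\deg Q\leq d$, then $Q'\notin\calL_d$. For otherwise both $aP'$ and $pP'$ would lie in $\Gamma_{\leq d}+\calL_d$, and hence so would $P'$. In particular $Q'$ has degree exactly $d$, and the claim follows.

After adjoining $P'$ if necessary, we thus have $P=Q+L''$ with $Q\in\Gamma_{\leq d}$ and $L''\in\calL_d$. Now $L''$ is a function of finitely many elements of $\calP_{d-1}$. Applying the induction hypothesis to each of these in turn gives $\Gamma'$.
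\end{proofof}

\begin{proofof}{Lemma \ref{lem:equi}}
Write $\phi(t)=x+\sum_it_iv_i$, and identify $\F_p^N$ with $\{0,\dots,p-1\}^N$. A character of $X_\Gamma^{\F_p^N}$ is a tuple $(P_t)$ of elements of $\Gamma$. For (1), it suffices to show that if this character is non-trivial on $\Adm_N$, then
\[\Phi(x,v_1,\dots,v_N)=\sum_tP_t(\phi(t))\]
satisfies $\E\,e(\Phi)=0$ in the limit.

For $\alpha\in\{0,\dots,p-1\}^N$, let $|\alpha|=\sum_i\alpha_i$, let $D_v^\alpha=\prod_iD_{v_i}^{\alpha_i}$, and let $Q_\alpha=\sum_t\binom t\alpha P_t\in\Gamma$, where $\binom t\alpha=\prod_i\binom{t_i}{\alpha_i}$. Newton's interpolation formula gives
\[\Phi=\sum_\alpha D_v^\alpha Q_\alpha(x).\]
Call $\alpha$ \emph{active} if $Q_\alpha\neq0$ and $\deg Q_\alpha\geq|\alpha|$. The other terms of this sum vanish. The same expansion applies to $\sum_t\psi(t)(P_t)$ for any admissible $\psi$, so some $\alpha$ must be active. Let $d\geq1$ be the largest degree of an active $Q_\alpha$. Among the active $\alpha$ with $\deg Q_\alpha=d$, choose one with $|\alpha|$ minimal.

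For a polynomial $Q$ of degree at most $d$, the derivative $T_Q(h_1,\dots,h_d)=D_{h_1}\cdots D_{h_d}Q$ is a multilinear form, and $\|e(Q)\|_{U^d}^{2^d}=\E\,e(T_Q)$. The latter mean is the probability that $T_Q$ vanishes identically in any one chosen variable. Hence it does not decrease when the variables are restricted to subspaces.

The polynomial $\Phi$ on $G_\nu^{N+1}$ has degree at most $d$. For each $i$, restrict $\alpha_i$ of the variables of $T_\Phi$ to the $v_i$-coordinate, and restrict the remaining $d-|\alpha|$ to the $x$-coordinate. The term of $\Phi$ indexed by an active $\beta$ then contributes $\prod_i\kappa(\alpha_i,\beta_i)\,T_{Q_\beta}$, where $\kappa(a,b)$ is the $b$-th forward difference of $y\mapsto y^a$ at $0$. This vanishes unless $\beta_i\leq\alpha_i$ for all $i$. If this holds and $\beta\neq\alpha$, then $\deg Q_\beta<d$ by minimality, so $T_{Q_\beta}=0$. The restricted form is therefore $\bigl(\prod_i\alpha_i!\bigr)T_{Q_\alpha}$, and the coefficient is prime to $p$. It follows that
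\[|\E\,e(\Phi)|\leq\|e(\Phi)\|_{U^d}\leq\|e(Q_\alpha)\|_{U^d},\]
and the right-hand side is $0$ in the limit by \eqref{eq:rank}. This proves (1). The case $N=0$ gives the measure of the atoms.

For (2), we may assume that $t=0$. Let $w(x)$ be the probability that $b\circ\phi=\psi$, given that $\phi(0)=x$. Then $w$ is supported on the atom $U=\psi(0)$, and $\E\,w\to1/|\Adm_N|$ by (1). Next, $\E\,w^2$ is the probability that a random $2N$-flat $\chi$ is such that $b\circ\chi$ restricts to $\psi$ on both $\F_p^N\times\{0\}$ and $\{0\}\times\F_p^N$.

Restriction to these two subspaces is a homomorphism from $\Adm_{2N}$ to the group of pairs $(\psi_1,\psi_2)\in\Adm_N^2$ with $\psi_1(0)=\psi_2(0)$. It is surjective, as one sees from the map $(t,t')\mapsto\psi_1(t)+\psi_2(t')-\psi_1(0)$. The target has order $|\Adm_N|^2/|\Gamma|$, so (1) gives $\E\,w^2\to|\Gamma|/|\Adm_N|^2$. As $\mu(U)=1/|\Gamma|$, it follows that
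\[\E\,\Bigl(w-\frac{|\Gamma|}{|\Adm_N|}1_U\Bigr)^2\to0.\]
Taking the inner product with $1_B$ gives (2).
\end{proofof}

\end{document}
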